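\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{conj}[definition]{Conjecture}
\newtheorem*{constr}{Construction}
\DeclareMathOperator{\df}{def}

\title{Circular flows on highly edge-connected\\ regular class 1 graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steffen conjectured that the circular flow number of a $(2t+1)$-regular class~1 graph never exceeds $2+\frac2t$. Counterexamples were known for $t\in\{6,8,10\}$ and $t\ge12$. We show that the conjecture fails for every $t\ge3$, and that for every $t\ge4$ it fails for simple $(2t+1)$-edge-connected graphs. For $t=4$ we obtain a $9$-edge-connected graph without a nowhere-zero $\frac52$-flow, which disproves the case $p=2$ of Jaeger's Circular Flow Conjecture. Together with a theorem of Jafari, our examples show that $4p+2$ is the least edge-connectivity forcing a nowhere-zero $(2+\frac1p)$-flow, for every $p\ge2$. We also prove that the supremum of the circular flow numbers of $(2t+1)$-regular class~1 graphs is $2+\frac2t+\frac1{t^2}+O(t^{-9/4})$.
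\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For $X\subseteq V(G)$ we write $\partial_G(X)$, or $\partial(X)$, for the cut formed by the edges between $X$ and $V(G)\setminus X$. The least number of colors in a proper edge-coloring of $G$ is denoted by $\chi'(G)$. A $d$-regular graph is \emph{class $1$} if $\chi'(G)=d$, that is, if its edge set splits into perfect matchings. Otherwise it is \emph{class $2$}.

For a real number $r\ge2$, a \emph{nowhere-zero $r$-flow} $(D,f)$ consists of an orientation $D$ of $G$ and a function $f\colon E(G)\to[1,r-1]$ for which inflow equals outflow at every vertex. The \emph{circular flow number} $\phi_c(G)$ of a bridgeless graph is the least $r$ for which such a flow exists. This minimum exists by \cite{GTZ}.

By a classical theorem of Tutte, a cubic graph is class 1 exactly when it has a nowhere-zero $4$-flow. Steffen \cite{Stef} asked what remains of this for larger odd degrees. He proved that a $(2t+1)$-regular graph $G$ with $\phi_c(G)\le2+\frac2{2t-1}$ is class 1, and Mattiolo and Steffen \cite{MS} showed that this number cannot be increased. In the other direction he proposed the following bound, which is attained by $K_{2t+2}$.

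\begin{conj}[\cite{Stef}]\label{conj:S}
Every $(2t+1)$-regular class $1$ graph $G$ satisfies $\phi_c(G)\le2+\frac2t$.
\end{conj}

For $t=2p$ this is closely related to the Circular Flow Conjecture of Jaeger.

\begin{conj}[\cite{Jaeger}]\label{conj:J}
Every $4p$-edge-connected graph $G$ satisfies $\phi_c(G)\le2+\frac1p$.
\end{conj}

The case $p=1$ is Tutte's $3$-Flow Conjecture. The case $p=2$, even when restricted to $9$-edge-connected graphs, would imply Tutte's $5$-Flow Conjecture, see \cite{Jaeger,LTWZ}. Han, Li, Wu and Zhang refuted all cases except these two.

\begin{teo}[\cite{HLWZ}]\label{teo:HLWZ}
For every $p\ge3$ there is a $4p$-edge-connected graph $G$ with $\phi_c(G)>2+\frac1p$. For $p\ge5$ there is a $(4p+1)$-edge-connected one.
\end{teo}

Starting from these graphs, Mattiolo and Steffen \cite{MS} disproved Conjecture~\ref{conj:S} for $t=6,10,14,\dots$. Li, Li and Wang \cite{LLW} then gave $2t$-edge-connected counterexamples for $t\in\{6,8,10\}$ and all $t\ge12$.

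On the positive side, Jafari \cite{Jafari} recently proved that $(4p+2)$-edge-connectivity forces $\phi_c(G)<2+\frac1p$, improving the bound $6p$ of \cite{LTWZ} for $p\geq 2$. Naserasr extended this result to signed graphs and weakened its hypothesis. For ordinary graphs his theorem reads as follows.

\begin{teo}[{\cite[Theorem 1]{Nas}}]\label{teo:upper}
Let $t\ge1$. If every cut of odd cardinality in $G$ has at least $2t+1$ edges, then $\phi_c(G)<2+\frac4{2t-1}$.
\end{teo}

In Section~\ref{sec:counter} we disprove Conjecture~\ref{conj:S} for every $t\ge3$. For $t\ge4$ our counterexamples are $(2t+1)$-edge-connected, which is the most that their degree allows (Theorem~\ref{teo:main}). In particular, Conjecture~\ref{conj:J} is false for $p=2$, even for $9$-edge-connected graphs. It also follows that Jafari's bound $4p+2$ is optimal for every $p\ge2$, whereas Theorem~\ref{teo:HLWZ} gives this for $p\ge5$. We do not settle $t=2$, the only remaining case of Conjecture~\ref{conj:S}, which is a special case of the $3$-Flow Conjecture.

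It is natural to ask what should replace the conjectured bound. Put
\[
\Psi(2t+1):=\sup\{\phi_c(G)\colon G\text{ is a $(2t+1)$-regular class $1$ graph}\}.
\]
In such a graph every color class meets every odd cut. Hence Theorem~\ref{teo:upper} and the graph $K_{2t+2}$ give $2+\frac2t\le\Psi(2t+1)\le2+\frac4{2t-1}$, an interval of length about $t^{-2}$. In Section~\ref{sec:asym} we show that $\Psi(2t+1)$ lies asymptotically at the upper end of this interval:
\[
\Psi(2t+1)=2+\frac2t+\frac1{t^2}+O(t^{-9/4}).
\]

Two ingredients of our constructions come from \cite{HLWZ}: a complete graph with added triangles has no large bisection, and an odd wheel with multiple rim edges turns this local obstruction into a global one. Replacing edges by better connected networks is an idea that Kochol \cite{Kochol} used for $3$-flows. The new ingredients are the propagation argument of Lemma~\ref{lem:block}, which avoids cuts of size $2t$, the intermediate graph $P$ of Section~\ref{sec:counter}, and the graphs of Section~\ref{sec:asym}, whose bisections all have nearly the same size.

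\section{Flows and edge colorings of $(2t+1)$-regular graphs}\label{sec:tools}

From now on $t\ge3$ is an integer, $d=2t+1$, and $q$ is a real number with
\[
t+\tfrac12<q\le t+1 .
\]

We use a local form of Jaeger's balanced valuations \cite{Jaeger_bal}. Let $G$ be $d$-regular and $U\subseteq V(G)$. A \emph{$q$-current on $U$} gives a direction and a value in $[0,1]$ to every edge with an end in $U$, in such a way that the net inflow at each $v\in U$ is $q\,s(v)$ for a sign $s(v)\in\{1,-1\}$. Reversing all directions, or restricting to a subset of $U$, gives a $q$-current again. For $A\subseteq\partial(U)$ we denote by $g(A)$ the net inflow into $U$ through $A$.

For $X\subseteq U$ put $s(X)=\sum_{v\in X}s(v)$. The net inflow into $X$ is $q\,s(X)$, and so
\begin{equation}\label{eq:cut}
q\,|s(X)|\le|\partial(X)|,\qquad s(X)\equiv|X|\equiv|\partial(X)|\pmod2 .
\end{equation}
Thus $s(X)=\pm1$ if $|\partial(X)|=d$, and $s(X)\in\{0,\pm2\}$ if $|\partial(X)|=d+1$. For an induced subgraph $H$ we write $s(H)$ and $\partial(H)$ instead of $s(V(H))$ and $\partial_G(V(H))$.

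\begin{lem}\label{lem:current}
If $G$ is $d$-regular and $\phi_c(G)\le2+\frac2{q-1}$, then there is a $q$-current on $V(G)$.
\end{lem}

\begin{proof}
Let $r=2+\frac2{q-1}$, so that $q=\frac r{r-2}$, and take a nowhere-zero $r$-flow $(D,f)$. Send the amount $\frac{r-2f(e)}{r-2}\in[-1,1]$ along each arc $e$ of $D$, reversing the arc when the amount is negative. The net inflow at $v$ is $q$ times the difference between the indegree and the outdegree of $v$ in $D$. This is an odd multiple of $q$ of absolute value at most $d<3q$.
\end{proof}

The next inequality bounds the amount that can pass through a subgraph. If $A\subseteq\partial(H)$ and $S\subseteq V(H)$, then $A_S$ denotes the set of edges of $A$ with an end in $S$.

\begin{lem}\label{lem:bisection}
Let $H$ be an induced subgraph of order $n$ of a $d$-regular graph, and let $A,B\subseteq\partial(H)$ be disjoint. Consider a $q$-current on $V(H)$ with $s(H)=0$ and with value $0$ on $\partial(H)\setminus(A\cup B)$. Let $S$ and $T$ be the sets of vertices of $H$ with sign $1$ and $-1$, respectively. Then $|S|=|T|=\frac n2$ and
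\[
g(A)\le|\partial_H(S)|+|A_S|+|B_T|-\frac{qn}2 .
\]
\end{lem}

\begin{proof}
Since $s(H)=0$, we have $|S|=|T|$ and $g(A)+g(B_S)+g(B_T)=0$. Counting the inflow into $S$ gives
\[
\frac{qn}2\le|\partial_H(S)|+g(A_S)+g(B_S)\le|\partial_H(S)|+|A_S|-g(A)+|B_T| .\qedhere
\]
\end{proof}

\subsection{Building class 1 graphs}

A \emph{wheel} is a $d$-regular graph with a hub $z$ and an odd number $n\ge3$ of rim vertices $c_i$, $i\in\mathbb Z_n$, in which every edge is a spoke $zc_i$ or a rim edge $c_ic_{i+1}$, and every rim edge has multiplicity at most $t$. We denote by $W$ the wheel with $d$ rim vertices, simple spokes, and rim edges of multiplicity $t$.

\begin{lem}\label{lem:wheel}
Every wheel is class $1$ and $d$-edge-connected.
\end{lem}

\begin{proof}
For each of the $d$ spokes $zc_i$ take the perfect matching $\{zc_i$, $c_{i+1}c_{i+2},\dots,c_{i-2}c_{i-1}\}$ of the vertex set. The disjoint union of these matchings is a $d$-regular class 1 graph with the same spokes as the given wheel. As $n$ is odd, the spokes and the degrees determine the multiplicities on the rim. Hence the two graphs coincide.

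Let $X$ be a nonempty set of rim vertices. If $X$ is the whole rim, then $|\partial(X)|=d$. Otherwise $X$ spans at most $t(|X|-1)$ edges, and $|\partial(X)|\ge d|X|-2t(|X|-1)\ge d$.
\end{proof}

Let $G_1,G_2$ be disjoint $d$-regular graphs and $v_i\in V(G_i)$. To \emph{expand $v_1$ to $G_2-v_2$}, choose a bijection between the edges at $v_1$ and the edges at $v_2$, delete $v_1$ and $v_2$, and add an edge $u_1u_2$ for each corresponding pair $u_1v_1$, $u_2v_2$.

\begin{lem}\label{lem:expand}
Let $G$ be obtained by such an expansion. Suppose that $G_1$ and $G_2$ are class $1$, that $G_2$ is $d$-edge-connected, and that $G_1$ is $\lambda$-edge-connected, where $\lambda\le d$. Then $G$ is a $\lambda$-edge-connected $d$-regular class $1$ graph and $\phi_c(G)\ge\phi_c(G_1)$.
\end{lem}

\begin{proof}
The colors of $G_2$ can be permuted so that corresponding edges have the same color, and so $G$ is class 1. Contracting $U=V(G_2)\setminus\{v_2\}$ turns a nowhere-zero $r$-flow in $G$ into one in $G_1$.

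Let $X$ be a nonempty proper subset of $V(G)$. Passing to the complement if necessary, assume $X\cup U\ne V(G)$. If $X\cap U=\emptyset$, then $\partial(X)$ is a cut of $G_1$. Otherwise $|\partial(X\cap U)|\ge d=|\partial(U)|$, and submodularity gives $|\partial(X)|\ge|\partial(X\cup U)|\ge\lambda$.
\end{proof}

Call a graph $H$ \emph{dense} if it has minimum degree at least $t+1$ and $|\partial_H(X)|\ge d$ whenever $2\le|X|\le|V(H)|-2$.

\begin{lem}\label{lem:dense}
Let $G$ be $d$-regular and $\lambda\le d$. If contracting some pairwise disjoint dense subgraphs of $G$ to single vertices gives a $\lambda$-edge-connected graph, then $G$ is $\lambda$-edge-connected.
\end{lem}

\begin{proof}
Suppose that a minimum cut of $G$ has fewer than $\lambda$ edges. Then each side has at least two vertices, and the cut splits one of the dense subgraphs $H$. So it separates a single vertex $v$ of $H$ from the rest of $H$. More than half of the edges at $v$ lie in the cut, and moving $v$ to the other side gives a smaller cut, a contradiction.
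\end{proof}

\begin{constr}
Let $H$ be a graph of even order with $\chi'(H)\le d$. Call $\df(v)=d-\deg_H(v)$ the deficiency of $v$. Suppose that the deficiencies sum to $2j$, where $j<d$, and that at most two of them are odd. The graph $H^*$ is obtained from $H$ as follows.
\begin{itemize}
\item[i.] Add two vertices $x,y$ and $d-j$ edges $xy$.
\item[ii.] For every $v\in V(H)$, add $\lfloor\df(v)/2\rfloor$ edges $xv$ and equally many edges $yv$.
\item[iii.] If two vertices $a,b$ have odd deficiency, add the edges $xa$ and $yb$.
\end{itemize}
\end{constr}

If $R$ is a graph on some of the vertices of $H$, then $H+R$ is obtained by adding the edges of $R$ to $H$ as new edges. The proofs of the next two lemmas use standard coloring arguments and are given in the appendix.

\begin{lem}\label{lem:star}
The graph $H^*$ is $d$-regular and class $1$.
\end{lem}

\begin{lem}\label{lem:clique}
Let $R$ be a graph of maximum degree at most $2$ on at most $t$ vertices of $K_{2t}$. Then $K_{2t}+R$ is dense and $\chi'(K_{2t}+R)\le d$.
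\end{lem}

In a proper $d$-edge-coloring of $H^*$, the edges from $x$ to $H$ and the edges from $y$ to $H$ carry the same $j$ colors, namely those not used between $x$ and $y$.

\subsection{Blocks}

\begin{definition}
A \emph{$q$-block} is a $d$-edge-connected $d$-regular class 1 graph $K$, together with two vertices $x,y$ joined by exactly $t$ edges and a set $A$ of $t$ edges between $x$ and $H=K-\{x,y\}$, such that
\begin{equation}\label{eq:block}
g(A)<2q-t-2\quad\text{for every $q$-current on $V(H)$ with $s(H)=0$.}
\end{equation}
\end{definition}

Since currents can be reversed, \eqref{eq:block} then also holds with $|g(A)|$ in place of $g(A)$.

\begin{lem}\label{lem:block}
If there is a $q$-block, then there is a $d$-edge-connected $d$-regular class $1$ graph $G$ with $\phi_c(G)>2+\frac2{q-1}$.
\end{lem}

\begin{proof}
Expand each rim vertex $c_i$ of $W$ to a copy of $K-x$. Let the edges of $A$ correspond to the edges $c_{i-1}c_i$, the edges $xy$ to the edges $c_ic_{i+1}$, and the remaining edge at $x$ to the spoke. By Lemmas~\ref{lem:wheel} and~\ref{lem:expand}, the resulting graph $G$ is $d$-edge-connected, $d$-regular and class 1. By Lemma~\ref{lem:current} it suffices to show that there is no $q$-current on $V(G)$.

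Suppose that there is one. Let $H_i$ and $y_i$ be the $i$-th copies of $H$ and $y$, and let $X_i=V(H_i)\cup\{y_i\}$. By \eqref{eq:cut}, $s(X_i)=\pm1$ and $s(H_i)\in\{0,\pm2\}$. Let $\alpha_i$, $\beta_i$ and $\gamma_i$ be the net amounts entering $H_i$ from $y_{i-1}$, from $y_i$ and from the hub, respectively. Then $|\alpha_i|\le t$, $|\beta_i|\le t+1$, $|\gamma_i|\le1$, and
\begin{gather}
\alpha_i+\beta_i+\gamma_i=q\,s(H_i),\qquad \beta_i+\alpha_{i+1}=-q\,s(y_i),\label{eq:parts}\\
\alpha_i-\alpha_{i+1}+\gamma_i=q\,s(X_i).\label{eq:whole}
\end{gather}

Call $i\in\mathbb Z_d$ \emph{heavy} if $|\alpha_i|\ge2q-t-2$. As $d$ is odd, there is an $i$ with $s(X_i)=s(X_{i+1})$. Adding \eqref{eq:whole} for $i$ and $i+1$ gives $|\alpha_i-\alpha_{i+2}+\gamma_i+\gamma_{i+1}|=2q$, so this $i$ is heavy.

Now let $i$ be any heavy index. By \eqref{eq:block} we have $s(H_i)\ne0$, say $s(H_i)=2$ after reversing the current if necessary. Then $s(y_i)=-1$, and \eqref{eq:parts} gives $2q-t-1\le\beta_i\le t+1$ and $\alpha_{i+1}=q-\beta_i$. Hence
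\begin{equation}\label{eq:light}
|\alpha_{i+1}|\le t+1-q .
\end{equation}
By \eqref{eq:whole} for $i+1$ we get $|\alpha_{i+2}|\ge q-1-(t+1-q)=2q-t-2$, so $i+2$ is heavy too.

Since $d$ is odd, it follows that all indices are heavy. Then \eqref{eq:light} yields $2q-t-2\le t+1-q$, that is, $q\le\frac23t+1\le t$, a contradiction.
\end{proof}

\section{Counterexamples to Conjectures \ref{conj:S} and \ref{conj:J}}\label{sec:counter}

In this section $q=t+1$. Thus $2+\frac2{q-1}=2+\frac2t$, and the inequality in \eqref{eq:block} reads $g(A)<t$.

\subsection{Blocks for odd $t$}

\begin{prop}\label{prop:odd}
For every odd $t\ge5$ there is a $(t+1)$-block.
\end{prop}

\begin{proof}
Let $R$ be the disjoint union of a circuit of length $t-2$ and an edge $ab$, and let $H=K_{2t}+R$. The $t$ vertices outside $R$ have deficiency $2$, the vertices $a$ and $b$ have deficiency $1$, and the others have deficiency $0$. By Lemmas~\ref{lem:star} and~\ref{lem:clique}, $K=H^*$ is a $d$-regular class 1 graph with $t$ edges $xy$. Contracting $H$ gives a triangle with multiplicities $t,t+1,t+1$. So $K$ is $d$-edge-connected by Lemma~\ref{lem:dense}.

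Let $A$ consist of the $t$ edges from $x$ to $V(H)\setminus V(R)$, and let $B=\partial(H)\setminus A$. Take a $(t+1)$-current on $V(H)$ with $s(H)=0$, and let $S,T$ be as in Lemma~\ref{lem:bisection}. Then $|A_S|+|B_T|=t+|\{a,b\}\cap T|$. The circuit of $R$ is odd, so $|\partial_H(S)|\le t^2+(t-3)+\eta$, where $\eta=1$ if exactly one of $a,b$ lies in $T$, and $\eta=0$ otherwise. As $\eta+|\{a,b\}\cap T|\le2$, we obtain
\[
g(A)\le t^2+(t-3)+t+2-t(t+1)=t-1 .\qedhere
\]
\end{proof}

\subsection{Blocks for even $t$}

Let $t=2p\ge4$. We first construct a graph $P$ with a vertex $z$ at which one pattern of directions cannot occur.

\subsubsection*{Construction of $P$}

Let $N=K_{2t}+R$, where $R$ is a circuit of odd length $t-1$. Denote the vertices outside $R$ by $u_0,u_1,\dots,u_t$. They have deficiency $2$, and the other vertices have deficiency $0$.

Let $W'$ be the wheel with hub $z$ and rim vertices $c_0,\dots,c_{t-2}$, with indices modulo $t-1$, and with the following multiplicities. The rim edge $c_ic_{i+1}$ has multiplicity $t$ if $i$ is even and $0<i<t-2$, and $t-1$ otherwise. There are three spokes at each of $c_0,c_1,c_{t-2}$, and two at every other rim vertex. This graph is $d$-regular. For $t=4$ it is $K_4$ with all edges tripled.

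The graph $P$ is obtained from $W'$ by doing the following for each of the $p$ indices $i\in\{0,2,\dots,t-2\}$.
\begin{itemize}
\item[i.] Delete a set $F_i$ consisting of $t-1$ edges $c_ic_{i+1}$, one spoke $zc_i$ and one spoke $zc_{i+1}$. The sets $F_i$ are chosen pairwise disjoint.
\item[ii.] Add a copy $N_i$ of $N$. Join each of its vertices $u_1,\dots,u_t$ to both $c_i$ and $c_{i+1}$, and join its vertex $u_0$ to $z$ by two parallel edges.
\end{itemize}
Let $J$ be a set of $p$ edges containing one of the two edges $zu_0$ for each $N_i$.

\begin{lem}\label{lem:P1}
The graph $P$ is $d$-regular, class $1$ and $d$-edge-connected.
\end{lem}

\begin{proof}
The construction preserves the degrees of the vertices of $W'$, and the new vertices have degree $d$.

Fix a proper $d$-edge-coloring of $W'$. The edges of $F_i$ are pairwise adjacent, so they carry a set $C$ of $t+1$ colors. By Lemmas~\ref{lem:star} and~\ref{lem:clique}, $N^*$ has a proper $d$-edge-coloring. Permute its colors so that the edges from $x$ to $N$, and hence those from $y$ to $N$, carry the colors of $C$, the edge $xu_0$ has the color of the deleted spoke $zc_{i+1}$, and $yu_0$ has the color of the deleted spoke $zc_i$. Copy this coloring to $N_i$. For $1\le h\le t$ color $c_iu_h$ like $xu_h$ and $c_{i+1}u_h$ like $yu_h$, and color the two edges $zu_0$ like $xu_0$ and $yu_0$. Each of $c_i,c_{i+1},z$ regains exactly the colors that it lost. Hence $P$ is class 1.

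By Lemma~\ref{lem:dense} it remains to check the cuts of $P$ that split no $N_i$. If such a cut does not split $V(W')$, then it contains the $2t+2$ edges of some $\partial(N_i)$. Otherwise we compare it with the corresponding cut of $W'$. If $c_i$ is separated from $c_{i+1}$, then the cut loses $t$ edges of $F_i$ and gains at least $t$ edges of $\partial(N_i)$. If $z$ is separated from both $c_i$ and $c_{i+1}$, then it loses two edges and gains at least two. In the remaining case it loses no edge of $F_i$. So it has at least $d$ edges by Lemma~\ref{lem:wheel}.
\end{proof}

\begin{lem}\label{lem:P2}
Every $(t+1)$-current on $V(P-z)$ with $g(J)=p$ satisfies $s(P-z)=1$.
\end{lem}

\begin{proof}
Otherwise $s(P-z)=-1$ by \eqref{eq:cut}. Then the $3p+1$ edges at $z$ outside $J$ carry a net amount of $(t+1)+p=3p+1$ towards $z$. So all of them have value $1$ and point to $z$, while the edges of $J$ have value $1$ and point away from $z$. The two edges $zu_0$ at each $N_i$ therefore cancel, and we may change their values to $0$.

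Now the net inflow into $N_i$ has absolute value at most $2t<2q$. As $s(N_i)$ is even, $s(N_i)=0$. Apply Lemma~\ref{lem:bisection} to $N_i$, where $A$ and $B$ are the sets of edges joining $N_i$ to $c_i$ and to $c_{i+1}$, in either order. We have $|A_S|+|B_T|=t$, and $|\partial_{N_i}(S)|\le t^2+t-2$ because $R$ is an odd circuit. So the net amount passing through $N_i$ between $c_i$ and $c_{i+1}$ is at most
\[
t^2+(t-2)+t-t(t+1)=t-2 .
\]

Consequently, for $0\le i\le t-2$, the net amount passing between $c_i$ and $c_{i+1}$, along rim edges and through $N_i$ if it is present, is at most $\kappa_i$, and $c_i$ has $\sigma_i$ spokes in $P$, where
\[
\kappa_i=\begin{cases}t-2&\text{if }i\in\{0,t-2\},\\ t-1&\text{otherwise,}\end{cases}
\qquad
\sigma_i=\begin{cases}2&\text{if }i\in\{1,t-2\},\\ 1&\text{otherwise.}\end{cases}
\]
The rim has odd length, so $s(c_i)=s(c_{i+1})$ for some $i$. Adding the net inflows at these two vertices gives
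\[
2t+2\le\kappa_{i-1}+\kappa_{i+1}+\sigma_i+\sigma_{i+1}.
\]
Let $\nu$ be the number of times that $i$ occurs in the list $0,1,t-3,t-2$. Then $\kappa_{i-1}+\kappa_{i+1}=2t-2-\nu$ and $\sigma_i+\sigma_{i+1}=2+\nu$. So the right-hand side equals $2t$, a contradiction.
\end{proof}

\subsubsection*{Construction of $K$}

Take the wheel on four vertices $x,y,v,w$ in which $xy$ and $vw$ have multiplicity $t$, $xv$ and $yw$ have multiplicity $p$, and $xw$ and $yv$ have multiplicity $p+1$. Let $A$ consist of the $p$ edges $xv$ and of $p$ of the edges $xw$. The graph $K$ is obtained by expanding each of $v$ and $w$ to a copy of $P-z$, so that in both expansions the edges of $J$ correspond to edges of $A$.

\begin{prop}\label{prop:even}
For every even $t\ge4$, the graph $K$ is a $(t+1)$-block.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:wheel}, \ref{lem:expand} and~\ref{lem:P1}, $K$ is $d$-edge-connected, $d$-regular and class~1. Let $H=K-\{x,y\}$, and consider a $(t+1)$-current on $V(H)$ with $g(A)\ge t$. Every edge of $A$ enters $H$ with value $1$. Lemma~\ref{lem:P2} applies to both copies of $P-z$, and so $s(H)=2$. This proves \eqref{eq:block}.
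\end{proof}

\subsection{The counterexamples}

For $t=3$ we use the wheel $W$ directly, as in \cite{HLWZ}.

\begin{prop}\label{prop:three}
There is a $6$-edge-connected $7$-regular class $1$ graph $G$ with $\phi_c(G)>\frac83$.
\end{prop}

\begin{proof}
Let $t=3$ and $H=K_6+R$, where $R$ is a triangle. For each $i\in\mathbb Z_7$, replace the three edges $c_ic_{i+1}$ of $W$ by a copy of $H$ whose three vertices outside $R$ are joined to both $c_i$ and $c_{i+1}$. The resulting graph $G$ is $7$-regular. A proper $7$-edge-coloring of $H^*$ can be permuted so that the edges joining $x$ and $y$ to $H$ carry the colors of the three replaced edges. Hence $G$ is class 1. A cut that splits no copy of $H$ has at least $7$ edges if it splits $V(W)$, and at least $6$ otherwise. So $G$ is $6$-edge-connected by Lemma~\ref{lem:dense}.

Suppose that there is a $4$-current on $V(G)$. By \eqref{eq:cut}, $s(H)=0$ for every copy of $H$. By Lemma~\ref{lem:bisection}, the net amount passing through a copy is at most $(9+2)+3-12=2$. Two consecutive rim vertices have the same sign, and adding their net inflows gives $8\le2+2+1+1$. This is false, and Lemma~\ref{lem:current} completes the proof.
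\end{proof}

\begin{teo}\label{teo:main}
For every $t\ge3$ there are infinitely many simple $(2t+1)$-regular class $1$ graphs $G$ with $\phi_c(G)>2+\frac2t$. They can be chosen $(2t+1)$-edge-connected if $t\ge4$, and $6$-edge-connected if $t=3$.
\end{teo}

\begin{proof}
One such graph, possibly with parallel edges, is given by Proposition~\ref{prop:three} if $t=3$, and by Lemma~\ref{lem:block} with Proposition~\ref{prop:odd} or~\ref{prop:even} if $t\ge4$. Following Meredith \cite{Meredith}, expand every vertex to $K_{d,d}$ minus a vertex. The result is simple. Since $K_{d,d}$ is class 1 and $d$-edge-connected, the other properties are preserved by Lemma~\ref{lem:expand}. Repeating this step gives infinitely many graphs.
\end{proof}

For $t=4$ the graph $P-z$ has $19$ vertices and $K-x$ has $39$, so the graph constructed in Lemma~\ref{lem:block} has $9\cdot39+1=352$ vertices.

\begin{cor}
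There is a $9$-edge-connected $9$-regular graph on $352$ vertices without a nowhere-zero $\frac52$-flow. In particular, Conjecture~\ref{conj:J} is false for $p=2$.
\end{cor}

In a $(2t+2)$-edge-connected graph $G$ every odd cut has at least $2t+3$ edges, so $\phi_c(G)<2+\frac4{2t+1}<2+\frac2t$ by Theorem~\ref{teo:upper}. Combining this with Theorem~\ref{teo:main} we obtain the following.

\begin{cor}
For every $t\ge4$, the least $\lambda$ such that every $\lambda$-edge-connected graph has a nowhere-zero $(2+\frac2t)$-flow is $2t+2$. In particular, for every $p\ge2$ the least edge-connectivity forcing a nowhere-zero $(2+\frac1p)$-flow is $4p+2$.
\end{cor}

For $t=3$ this least value is $7$ or $8$, and we do not know which.

\section{The largest circular flow number of a class 1 graph}\label{sec:asym}

We now construct $q$-blocks with $q$ close to $t+\frac12$. Let $k\ge7$ be an integer with $k\equiv3\pmod4$, let $n=k^2-k+2$, and assume that $2t\ge3n^2$. Note that $n$ is even and that $\frac{n-2}2=\binom k2$ is odd.

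\subsection*{Construction of $H$}

Let $m$ be the largest integer with $m\equiv t+1\pmod2$ and $mn\le2t$. Then $2t<(m+2)n$, and hence $m>3n-2$. Take a set $V$ of $n$ vertices. Since $2t-mn$ is even and lies in $[0,2n)$, we can choose numbers $m_v\in\{m,m+2\}$, $v\in V$, with sum $2t$.

Let $H_0$ be the graph on $V$ in which any two distinct vertices $u,v$ are joined by $\frac12(m_u+m_v)$ edges. Then $|E(H_0)|=t(n-1)$, and for all $v\in V$ and all $S\subseteq V$ with $|S|=\frac n2$ we have
\begin{equation}\label{eq:H0}
\deg_{H_0}(v)=t+\frac{n-2}2\,m_v,\qquad|\partial_{H_0}(S)|=\frac{tn}2 .
\end{equation}
Finally let $H=H_0+K_k$, where $K_k$ is placed on any $k$ vertices of $V$.

\begin{prop}\label{prop:asym}
Let $q=t+\frac12+\frac{k+9}{2n}$. Then $H^*$, with any set $A$ of $t$ edges between $x$ and $H$, is a $q$-block.
\end{prop}

\begin{proof}
We have $t+\frac12<q\le t+1$, because $k+9\le n$. All multiplicities in $H$ are at most $m+3$, and $K_n$ is class 1. Therefore
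\[
\chi'(H)\le(m+3)(n-1)\le mn\le2t .
\]
By \eqref{eq:H0} and the parity of $m$, all degrees of $H_0$ are odd. As $k-1$ is even, all deficiencies in $H$ are even. Their sum is
\[
dn-2t(n-1)-(n-2)=2t+2 .
\]
So $H^*$ is defined and has $t$ edges $xy$, and it is class 1 by Lemma~\ref{lem:star}.

All degrees of $H$ exceed $t$ by \eqref{eq:H0}. If $2\le|X|\le n-2$, then $|\partial_H(X)|\ge2(n-2)m\ge(m+2)n>2t$. Hence $H$ is dense. Contracting $H$ in $H^*$ gives a triangle with multiplicities $t,t+1,t+1$, so $H^*$ is $d$-edge-connected by Lemma~\ref{lem:dense}.

Let $A'$ and $B$ be the sets of all edges joining $H$ to $x$ and to $y$, respectively. Take a $q$-current on $V(H)$ with $s(H)=0$, and apply Lemma~\ref{lem:bisection} to $A'$ and $B$. Each vertex of $H$ has equally many edges to $x$ and to $y$, so $|A'_S|+|B_T|=t+1$. By \eqref{eq:H0} and the choice of $q$,
\[
|\partial_H(S)|\le\frac{tn}2+\frac{k^2-1}4,\qquad\frac{qn}2=\frac{tn}2+\frac{k^2+11}4 .
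\]
It follows that $g(A')\le t-2$. The set $A$ is $A'$ minus one edge, and so $g(A)\le t-1<2q-t-2$.
\end{proof}

Lemma~\ref{lem:block}, followed by the expansions used for Theorem~\ref{teo:main}, now gives the following.

\begin{teo}\label{teo:asym}
Let $k\ge7$ with $k\equiv3\pmod4$, and let $2t\ge3(k^2-k+2)^2$. Then there is a simple $(2t+1)$-edge-connected $(2t+1)$-regular class $1$ graph $G$ with
\[
\phi_c(G)>2+\frac4{2t-1+\varepsilon_k},\qquad\text{where }\ \varepsilon_k=\frac{k+9}{k^2-k+2}.
\]
\end{teo}

\begin{cor}
As $t\to\infty$,
\[
\Psi(2t+1)=2+\frac4{2t-1}-O(t^{-9/4})=2+\frac2t+\frac1{t^2}+O(t^{-9/4}).
\]
The same formula holds for the supremum of $\phi_c$ over all $(2t+1)$-edge-connected graphs, and over all $2t$-edge-connected graphs.
\end{cor}

\begin{proof}
Theorem~\ref{teo:upper} applies to all three classes of graphs and gives the upper bound. All three contain the graphs of Theorem~\ref{teo:asym}. The largest admissible $k$ is $(1+o(1))(2t/3)^{1/4}$, and for this $k$ we have $\varepsilon_k=O(t^{-1/4})$. The upper and lower bounds differ by at most $4\varepsilon_k/(2t-1)^2=O(t^{-9/4})$.
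\end{proof}

We do not know the exact value of $\Psi(2t+1)$ for any $t\ge2$.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:star}]
Each of $x$ and $y$ has $j$ edges to $H$, so $H^*$ is $d$-regular. Among the proper edge-colorings of $H$ with $d$ available colors, choose one that minimizes the sum of the squares of the sizes of the color classes. These sizes differ by at most one. Indeed, if two classes differed by more, then some component of their union would be a path with one more edge in the larger class, and exchanging the two colors on this path would decrease the sum.

Since $|E(H)|=\frac d2|V(H)|-j$, exactly $d-j$ color classes are perfect matchings of $H$, and each of the other $j$ classes misses exactly two vertices. Let $F$ be the graph on $V(H)$ that has, for each of these $j$ colors, one edge of that color joining the two missed vertices. Then $\deg_F(v)=\df(v)$ for every $v$. So $F$ decomposes into circuits and, if there are vertices $a,b$ of odd deficiency, one path from $a$ to $b$. Orient the circuits cyclically and the path from $a$ to $b$.

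The outdegree of each vertex $v$ in $F$ is now the number of edges $xv$ of $H^*$, and its indegree is the number of edges $yv$. For every arc $uv$ of $F$, give its color to one edge $xu$ and to one edge $yv$. Give the remaining $d-j$ colors to the edges $xy$. This is a proper $d$-edge-coloring of $H^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clique}]
The graph is dense because $2t-1\ge t+1$ and $2(2t-2)\ge2t+1$ for $t\ge3$. As $|V(R)|\le t$, there is a perfect matching $M$ of $K_{2t}$ in which no edge has both ends in $V(R)$. The graph $K_{2t}$ is class 1 and all its perfect matchings are equivalent under automorphisms, so $K_{2t}-M$ has a proper $(2t-2)$-edge-coloring. Color $R$ properly with three further colors. Every edge of $M$ is adjacent to at most two edges of $R$, so it can receive one of these three colors.
\end{proof}

\end{document}
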